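\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{Chaotic free fall of a rigid body and limit sets of infinite dimension for the Navier-Stokes flow in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bounded container, bounded regular regimes of the Navier-Stokes flow have finite dimension. We show that this fails for the flow around a moving body in $\R^3$.
First, at any Reynolds number, a flow with the usual wake structure whose mean drag switches between two values along a typical sequence has a compact limit set of infinite Hausdorff dimension.
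Second, we construct a smooth homogeneous body whose free fall is chaotic at arbitrarily small Reynolds number: every such sequence is realized by a global strong solution of finite energy.
This autonomous system, driven by gravity alone, therefore has no attractor of finite dimension.
\end{abstract}

\section{Introduction}
Let a rigid body $\mathcal B$ move through a viscous incompressible fluid that occupies the rest of $\R^3$.
We normalize the density and viscosity of the fluid to one and use coordinates attached to the body, so that the fluid fills a fixed smooth exterior domain $D$.
If $V=\eta(t)+\omega(t)\times x$ is the velocity of the body, the fluid velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{ns}
\begin{split}
&\partial_tu+N(u)=\Delta u-\nabla p,\qquad \operatorname{div}u=0\qquad\text{in }D\times(0,\infty),\\
&u|_{\partial D}=V,\qquad \lim_{|x|\to\infty}u=0,
\end{split}
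\end{equation}
where $N(u):=(u-V)\cdot\nabla u+\omega\times u$.
When a homogeneous body falls freely, $V$ is unknown as well. With the origin at the center of mass, it obeys (see \cite{Ga02})
\begin{equation}\label{body}
\begin{split}
&m(\eta'+\omega\times\eta)=wG-\int_{\partial D}\mathbb S(u,p)\nu,\\
&J\omega'+\omega\times J\omega=-\int_{\partial D}x\times\mathbb S(u,p)\nu,\qquad G'=G\times\omega .
\end{split}
\end{equation}
Here $m$ and $J$ are the mass and the inertia tensor, $w$ is the weight less the buoyancy, the unit vector $G$ is the direction of gravity, $\mathbb S(u,p)=\nabla u+(\nabla u)^\top-pI$, and $\nu$ is the outer unit normal of $D$.

Most of what is known about the large time behavior concerns convergence to a simple state.
For prescribed $V$, Hishida \cite{Hi20} obtained $L^q$-$L^r$ estimates for the linearized evolution operator.
Asami and Hishida \cite{AH} and Asami \cite{As} developed their weighted versions, and \cite{As}, our starting point, derives from them the weighted stability of small time-periodic flows with a wake.
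Steady falls were constructed by Weinberger \cite{We} and Serre \cite{Se}, and their orientation was studied by Galdi and Vaidya \cite{GV}.
For the unsteady coupled problem, convergence to rest is proved in \cite{EMT,Ga23}, and the stability of small motions of a ball in \cite{Hi24}.

Real falling bodies, however, are often chaotic \cite{FKMN}.
Chaos has been found in finite-dimensional models such as Kirchhoff's equations \cite{AJ}, and recently for the forced Navier-Stokes equations on tori \cite{Ch}.
We know of no such result for \eqref{ns}--\eqref{body}.
Since Ruelle and Takens \cite{RT}, irregular regimes have been pictured as motions on sets of finite dimension.
In bounded domains this is a theorem: invariant sets that are bounded in $H^1$ have finite dimension \cite{MP,FT,La,CFT}.
It extends to plane unbounded domains with a Poincar\'e inequality \cite{Ab}.
Attractors of infinite dimension are known for spatially extended dynamics, in which solutions do not decay at infinity \cite{BV,Ze}.
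The flow past a body belongs to neither group. It is driven from a bounded region and decays at infinity, but there is no spectral gap. Is its long-time dynamics finite-dimensional?

We show that in general it is not.
The reason is that the wake is a record of the past.
The momentum which the body leaves in a given stretch of its path spreads only by diffusion, so it can still be read at distance $Z$ from a signal whose size is a negative power of $Z$.
If the drag is chaotic, the number of different records grows exponentially in a power of $Z$, which is impossible in finite dimension.
Theorem \ref{thm1} makes this precise, without any smallness assumption.
Theorem \ref{thm2} shows that it really happens: we construct a body for which \eqref{ns}--\eqref{body} has chaotic solutions, and a single solution of finite energy whose limit set has infinite Hausdorff dimension.

The body is heavy and falls slowly, so that the fluid force is close to the steady Stokes force.
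We choose the shape so that the resulting ordinary differential equation has a nilpotent triple zero eigenvalue.
The rescaling of \cite{ACST,IR} then leads to the Michelson equation, for which Wilczak \cite{Wi} proved, with computer assistance, the existence of Shilnikov orbits.
The main analytic task is to shadow the chaotic orbits for all time by solutions of the full system, which has an infinite memory and contains the unbounded drift $(\omega\times x)\cdot\nabla u$ with unknown $\omega$.
We treat the far field in the inertial frame, with pointwise bounds that hold along an arbitrary path, and the near field in the frame of the body.
Related pointwise estimates for periodic motions are found in \cite{Hi22}, and inequality \eqref{quad} below is of the type studied in \cite{KV}.

The plan is the following.
Section \ref{s2} states the results and Section \ref{s3} prepares three lemmas.
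Theorem \ref{thm1} is proved in Section \ref{s4}.
The body is constructed in Section \ref{s5}, and the chaotic solutions in Section \ref{s6}.

\section{Main Results}\label{s2}
Let $B_R$ be the open ball of radius $R$ about the origin, $D_R=D\cap B_R$ and $I_t=(t,t+1)$.
We assume $\mathcal B\subset B_1$.
For a cylinder $\Omega\times I$ we denote by $W(\Omega\times I)$ the space of $v$ with $v,\nabla v,\nabla^2v,\partial_tv\in L^6(\Omega\times I)$. It is embedded in $L^\infty(I;W^{1,\infty}(\Omega))$.
A solution is called {\it strong} if $u\in W(D_R\times(0,T))$, $\nabla p\in L^6(D_R\times(0,T))$ and $\eta,\omega\in W^{1,6}(0,T)$ for all $R,T$, and the equations hold almost everywhere.

The position $h(t)$ and the orientation $Q(t)\in SO(3)$ of the body are given by $h'=Q\eta$ and $Q'x=Q(\omega\times x)$.
For a vector field $u$ we write $\tilde u(x,t)=Qu(Q^\top(x-h),t)$ for the same field in the inertial frame.
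We fix a unit vector $e$, the direction of travel, and set $G=Q^\top e$. In the free fall, $e$ points downward.
The force exerted by the body on the fluid is
\[
\mathcal F(t):=Q(t)\int_{\partial D}\mathbb S(u,p)\nu .
\]
The wake is described by the weights
\begin{equation*}
\varrho(x,t;s):=1+|x-h(s)|+\sqrt{t-s},\qquad \cW_a(x,t):=\int_a^t\varrho(x,t;s)^{-3}\,ds,
\end{equation*}
and $\cW:=\cW_{-\infty}$.
For a uniform translation, $\cW$ is comparable with the familiar Oseen weight $(1+|y|)^{-1}(1+|y|+y\cdot e)^{-1}$, where $y=x-h(t)$.
Extending Finn's term, we call a strong solution of \eqref{ns} {\it physically reasonable} if
\begin{align}
&\sup_{t\ge0}\,(|\eta|+|\omega|)<\infty,\qquad \inf_{t\ge0}\,\eta\cdot G>0,\label{A1}\\
&\sup_{t\ge0}\,\bigl(\|u(t)\|_{W^{1,\infty}(D)}+\|\mathbb S(u,p)\nu\|_{L^1(\partial D\times I_t)}\bigr)<\infty,\label{A2}\\
&|\tilde u(x,t)|\le K\,\cW(x,t)\quad\text{for some $K$,}\label{A3}
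\end{align}
where in \eqref{A3} the path is continued by $h(s)=h(0)+se$ for $s<0$.

Let $H>0$, let $\mathcal J_0,\mathcal J_1$ be disjoint compact intervals, and let $\sigma=(\sigma_j)_{j\ge0}$ be a sequence in $\{0,1\}$.
We say that {\it the drag follows $\sigma$} if there are times $0=t_0<t_1<\cdots$ such that
\begin{equation}\label{follow}
\ell_j:=\int_{t_j}^{t_{j+1}}\eta\cdot G\,dt\in\Bigl[H,\frac{11}{10}H\Bigr],\qquad
\frac1{\ell_j}\int_{t_j}^{t_{j+1}}\mathcal F\cdot e\,dt\in\mathcal J_{\sigma_j}.
\end{equation}
The intervals $[t_j,t_{j+1}]$ are called blocks.
The sequence $\sigma$ is {\it rich} if every finite word occurs in it, and hence occurs infinitely often. Almost every sequence is rich.
The state of the system is $X(t)=(u,\eta,\omega,G)(t)$, regarded as a point of $\mathcal X_q=L^q(D)\times\R^9$.

\begin{theorem}\label{thm1}
Let $u$ be a physically reasonable solution of \eqref{ns}.
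Assume either that $h'$ is always parallel to $e$, or that $e\times\int_0^t\mathcal F\,ds$ is bounded.
Suppose that the drag follows a rich sequence.
Then, for every $q\in(2,\infty]$, the orbit $\{X(t)\}_{t\ge0}$ is relatively compact in $\mathcal X_q$, and its limit set
\[
\mathcal A=\bigcap_{T>0}\overline{\{X(t);\;t\ge T\}}
\]
has infinite Hausdorff dimension.
Moreover, there is $c>0$ such that, for small $\varepsilon$, at least $\exp(c\,\varepsilon^{-1/63})$ sets of diameter $\varepsilon$ are needed to cover $\mathcal A$.
\end{theorem}

The second theorem concerns the free fall, where nothing is prescribed.

\begin{theorem}\label{thm2}
There exist a smooth body $\mathcal B$ diffeomorphic to a ball, positive constants $\mu,w_0,H,C,\lambda_0$, and two pairs of disjoint compact intervals $\mathcal J_0,\mathcal J_1$ and $\mathcal V_0,\mathcal V_1$ with the following property.
Let $0<\lambda\le\lambda_0$, and let the body have the constant density $\mu/\lambda$ and the net weight $w=\lambda w_0$.
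Then, for every sequence $\sigma$, problem \eqref{ns}--\eqref{body} has a global physically reasonable solution such that
\begin{enumerate}
\item $u(t)\in L^2(D)$ and $\|u(t)\|_{W^{1,\infty}(D)}+|\eta(t)|+|\omega(t)|\le C\lambda$ for all $t\ge0$;
\item the drag follows $\sigma$, and the mean speed of descent $\ell_j/(t_{j+1}-t_j)$ lies in $\lambda\mathcal V_{\sigma_j}$ for every $j$.
\end{enumerate}
If $\sigma$ is rich, the limit set of this solution is compact and has infinite Hausdorff dimension in $\mathcal X_q$ for every $q\in(2,\infty]$.
\end{theorem}

\begin{remark}
Every closed subset of $\mathcal X_q$ that attracts this one solution contains its limit set.
Hence \eqref{ns}--\eqref{body} has no global attractor, exponential attractor or Lipschitz inertial manifold of finite dimension in $\mathcal X_q$.
The proof uses only an open condition on the resistance matrix and the moments of inertia of $\mathcal B$.
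\end{remark}

\begin{remark}
Theorem \ref{thm1} applies to a body towed at any constant speed, but we do not prove that the drag of such a body can be chaotic.
In Theorem \ref{thm2} the shape is specially chosen, the density ratio is large, and the chaotic solutions are not claimed to be stable.
The dimension refers to norms on the whole of $D$.
\end{remark}

\section{Preliminaries}\label{s3}

\subsection{The wake weight}
\begin{lemma}\label{lem-w}
Let $h$ be a continuous path and $-\infty\le a<t$.
\begin{enumerate}
\item With an absolute constant $C$ we have $\|\cW_a(t)\|_{L^6\cap L^\infty}\le C$ and
\begin{equation}\label{quad}
\int_a^t\!\!\int_{\R^3}\frac{\cW_a(y,t')^2}{(|x-y|+\sqrt{t-t'})^4}\,dy\,dt'\le C\,\cW_a(x,t).
\end{equation}
\item If $h'$ is bounded and $h'\cdot e\ge c>0$ on $\R$, then $\sup_t\|\cW(t)\|_{L^q}<\infty$ for every $q>2$, and
\begin{equation}\label{w-decay}
\cW(x,t)\le\frac C{1+|x-h(t)|},\qquad
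\cW(x,t)\le \frac C{d^2}\quad\text{if }(x-h(t))\cdot e\ge d>0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds in $L^6$ and $L^\infty$ follow from Minkowski's inequality.
Fix $(x,t)$ and write $\varrho(s)=\varrho(x,t;s)$.
The set $\{\varrho\le r\}$ has measure at most $r^2$, so $\int_{\{\varrho\ge r\}}\varrho^{-3}ds\le C/r$.
Therefore
\[
\cW_a(x,t)^2\le2\int_a^t\varrho(s)^{-3}\int_{\{\varrho(s')\ge\varrho(s)\}}\varrho(s')^{-3}\,ds'ds\le C\int_a^t\varrho(s)^{-4}ds .
\]
We insert this bound, taken at $(y,t')$, into the left side of \eqref{quad}.
For fixed $s$ put $d_1=|x-y|+\sqrt{t-t'}$ and $d_2=\varrho(y,t';s)$.
Since $d_1+d_2\ge\varrho(s)$,
\[
d_1^{-4}d_2^{-4}\le C\sum_{i=1,2}d_i^{-4}(\varrho(s)+d_i)^{-4}.
\]
The set $\{d_i\le r\}$ has measure at most $Cr^5$ in $(y,t')$. So the integral of the right side is at most $C\varrho(s)^{-3}$, which gives \eqref{quad}.

Under the assumptions of item 2, $\{\varrho\le r\}$ has measure at most $Cr$.
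Hence $\cW\le Cr_0^{-2}$, where $r_0=\inf_s\varrho(s)$.
We have $r_0\ge c(1+|x-h(t)|)^{1/2}$ in general, and $r_0\ge d$ in the second case of \eqref{w-decay}. This proves \eqref{w-decay}.
As $\varrho\le Cr_0$ on a time interval of length $r_0$, we also get $\cW^q\le C\int_{-\infty}^t\varrho^{-2q-1}ds$.
The integral over $x$ of the right side is $C\int_0^\infty(1+\sqrt\tau)^{2-2q}d\tau$, which is finite for $q>2$.
\end{proof}

\subsection{Whole space flow}
Let $P$ be the Helmholtz projection.
The kernel $\Gamma(x,\tau)$ of $e^{\tau\Delta}P$ on $\R^3$ satisfies $|\nabla^j\Gamma|\le C(|x|+\sqrt\tau)^{-3-j}$.

\begin{lemma}\label{lem-whole}
For each $K$ there are $\lambda_K,C_K>0$ with the following property.
Let $\lambda\le\lambda_K$, let $\eta,\omega$ be continuous on $\R$ with $|\eta|+|\omega|\le K\lambda$, and let $f$ be supported in $\overline{B_3}\times[a+1,\infty)$ with $\sup_t\|f\|_{L^6(\R^3\times I_t)}\le K\lambda$.
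Then
\begin{equation}\label{whole}
\tilde U(t)=\int_a^te^{(t-s)\Delta}P\bigl[\tilde f-\operatorname{div}(\tilde U\otimes\tilde U)\bigr](s)\,ds
\end{equation}
has exactly one solution with $|\tilde U|\le C_K\lambda\cW_a$, and $\sup_t\|\tilde U\|_{W(\R^3\times I_t)}\le C\lambda$.
Let $U$ be this field in the frame of the body, and put
\[
U^0(t)=\int_a^te^{(t-s)\Delta}Pf(s)\,ds,\qquad E=U-U^0 .
\]
Then $\partial_tE-\Delta E+\nabla q_E=-N(U)$ with some $q_E$, and
\begin{equation}\label{E}
\sup_t\bigl(\|E\|_{W(B_3\times I_t)}+\|\nabla q_E\|_{L^6(\R^3\times I_t)}\bigr)\le C\lambda^{3/2}.
\end{equation}
The constants $C$ depend only on $K$.
\end{lemma}

\begin{proof}
Let $\tilde U_1$ be the term of \eqref{whole} that contains $\tilde f$. We cut the time integral into unit intervals, starting from $t$.
The interval $(t-1,t)$ contributes at most $C\lambda(1+|x-h(t)|)^{-3}$ by H\"older's inequality, because $(|x|+\sqrt\tau)^{-3}\in L^{6/5}_{\rm loc}$.
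On each earlier interval the kernel is at most $C\varrho^{-3}$, and $\varrho$ varies by a bounded factor.
Thus $|\tilde U_1|\le C\lambda\cW_a$.
By \eqref{quad}, the contraction principle gives the solution, with $|\tilde U-\tilde U_1|\le C\lambda^2\cW_a$.

The norm of $\tilde U(t)$ in $L^6\cap L^\infty$ is at most $C\lambda$.
Maximal regularity for the heat equation on time intervals of bounded length gives first $\|\nabla\tilde U\|_{L^6(\R^3\times I_t)}\le C\lambda$. It follows that $\|\tilde U\cdot\nabla\tilde U\|_{L^6(\R^3\times I_t)}\le C\lambda^2$, and then we get the bound in $W$.

In the frame of the body at time $t$,
\[
U_1(x,t)=\int_0^\infty\!\!\int_{B_3}\Gamma\bigl(x-b(\tau)-R(\tau)y,\tau\bigr)R(\tau)f(y,t-\tau)\,dy\,d\tau,
\]
where $R(\tau)=Q(t)^\top Q(t-\tau)$ and $b(\tau)=Q(t)^\top(h(t-\tau)-h(t))$.
Note that $|b|+|R-I|\le C\lambda\tau$.
So this kernel differs from $\Gamma(x-y,\tau)$ by at most $C\lambda(|x-y|+\sqrt\tau)^{-3}$ for $\tau\le1$, and by at most $C\min\{1,\lambda\tau\}\tau^{-3/2}$ for $\tau\ge1$.
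Consequently $|U_1-U^0|\le C\lambda^{3/2}$, and so $|E|\le C\lambda^{3/2}$.
Finally,
\[
\partial_tE-\Delta E=-P(U\cdot\nabla U)+V\cdot\nabla U-\omega\times U .
\]
The right side is $O(\lambda^2)$ in $L^6(B_4\times I_t)$.
Interior regularity for the heat equation yields \eqref{E}, with $\nabla q_E=-(I-P)(U\cdot\nabla U)$.
\end{proof}

\subsection{Exterior Stokes flow}
Fix $\chi\in C_0^\infty(B_3)$ with $\chi=1$ on $B_2$, and let $\mathbb B$ be the Bogovski\u\i\ operator on $\{1<|x|<3\}$, see \cite[Section III.3]{Ga-b}.
For a solenoidal field $v$ without flux through $\partial B_2$ we put
\[
\mathcal Kv=\chi v-\mathbb B[\nabla\chi\cdot v].
\]
This field is solenoidal, is supported in $\overline{B_3}$, and equals $v$ in $B_1$. The operator $\mathcal K$ is bounded in $W$.

For a pair $(v,q)$ on $D$, let $\mathcal N(v,q)\in\R^6$ consist of $\int_{\partial D}\mathbb S(v,q)\nu$ and $\int_{\partial D}x\times\mathbb S(v,q)\nu$.
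By the trace theorem,
\begin{equation}\label{trace}
|\mathcal N(v,q)|\le C\bigl(\|v\|_{W^{2,6}(D_3)}+\|\nabla q\|_{L^6(D_3)}\bigr).
\end{equation}
We identify $V$ with $(\eta,\omega)\in\R^6$.
The steady Stokes flow with boundary value $V$ has $\mathcal N=\mathsf RV$, where $\mathsf R$ is the resistance matrix. It is symmetric, and by the principle of minimum dissipation (see \cite{Ga02,HB})
\begin{equation}\label{min}
V\cdot\mathsf RV=\inf\Bigl\{\int_{\R^3}|\nabla\varphi|^2;\ \varphi\in C_0^\infty(\R^3),\ \operatorname{div}\varphi=0,\ \varphi=V\text{ near }\mathcal B\Bigr\}.
\end{equation}

For $Y$ solenoidal in $B_3\times\R$ and $k$ supported in $\overline{D_3}\times\R$ we set
\[
\|(Y,k)\|_t=\|Y\|_{W(B_3\times I_t)}+\|k\|_{L^6(D_3\times I_t)}.
\]

\begin{lemma}\label{lem-ext}
On the data with $\sup_t\|(Y,k)\|_t<\infty$ there is a linear solution operator $(Y,k)\mapsto(v,\nabla q)$ for
\[
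\partial_tv-\Delta v+\nabla q=k,\quad\operatorname{div}v=0\quad\text{in }D\times\R,\qquad v|_{\partial D}=Y,
\]
which satisfies
\begin{equation}\label{fade}
\|v\|_{W(D\times I_t)}+\|\nabla q\|_{L^6(D\times I_t)}\le C\sum_{j\ge0}(1+j)^{-9/8}\|(Y,k)\|_{t-j}.
\end{equation}
For time-independent data $(V,0)$ it gives the steady Stokes flow.
\end{lemma}

\begin{proof}
Let $A$ be the Stokes operator in $D$, and put $k_1=k-(\partial_t-\Delta)\mathcal KY$. Define
\[
v(t)=\mathcal KY(t)+\int_{-\infty}^te^{-(t-s)A}Pk_1(s)\,ds .
\]
The part of $k_1$ with $s>t-1$ is estimated by maximal $L^6$-regularity \cite{So,GS}.
For the rest we use analyticity and the bound $\|e^{-\tau A}\|_{L^{12/11}\to L^6}\le C\tau^{-9/8}$ of \cite{Iw}.
Since $k_1$ has bounded support, they give
$\|e^{-\tau A}Pk_1\|_{W^{2,6}}\le C\tau^{-9/8}\|k_1\|_{L^6}$ for $\tau\ge1$.
This proves \eqref{fade}.
For constant data, $v$ is constant in time and belongs to $W^{2,6}(D)$, and the decaying steady Stokes flow is unique.
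\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s4}
In this section constants may depend on the solution.
By \eqref{A2}, \eqref{A3} and \eqref{w-decay}, the fields $u(t)$ are equicontinuous and decay uniformly at infinity, so the orbit is relatively compact in $\mathcal X_\infty$.
By Lemma \ref{lem-w} it is bounded in $\mathcal X_q$ for every $q>2$. Interpolation gives relative compactness in all these spaces.

We now define functionals that read the wake.
Take $\psi_0\in C_0^\infty(-1,1)$ with $\psi_0\ge0$ and $\int\psi_0=1$, and $\chi_0\in C_0^\infty(-2,2)$ with $\chi_0=1$ on $[-1,1]$.
For large $Z$ put
\begin{gather*}
\rho=\rho(Z)=Z^{19/20},\qquad \psi(z)=\psi_0\Bigl(\frac{z-Z}\rho\Bigr),\\
\varphi_{Z,G}(x)=\frac12\operatorname{curl}\Bigl[\psi(-x\cdot G)\,\chi_0\Bigl(\frac{|x\times G|}{MZ}\Bigr)\,G\times x\Bigr],\qquad
\mathcal I_Z(X)=\frac1\rho\int_Du\cdot\varphi_{Z,G}\,dx .
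\end{gather*}
The constant $M$ is fixed below.
The field $\varphi_{Z,G}$ is solenoidal and lives in a slab at distance $Z$ behind the body, within $B_{CZ}$. It satisfies
\begin{equation}\label{phi}
|\varphi_{Z,G}|\le CZ^{1/20},\qquad|\nabla\varphi_{Z,G}|\le CZ^{-9/10},\qquad|\nabla^2\varphi_{Z,G}|\le CZ^{-37/20}.
\end{equation}
With $x_\perp=x-(x\cdot G)G$, we have
\begin{equation}\label{phi2}
\varphi_{Z,G}=\psi(-x\cdot G)\,G+\tfrac12\psi'(-x\cdot G)\,x_\perp\qquad\text{for }|x_\perp|\le MZ .
\end{equation}
Since $\varphi_{Z,G}$ rotates with $G$, \eqref{phi} shows that on the closure of the orbit
\begin{equation}\label{lip}
|\mathcal I_Z(X)-\mathcal I_Z(X')|\le CZ^3\|X-X'\|_{\mathcal X_q}.
\end{equation}
For $s\le t$ we call $z_t(s)=(h(t)-h(s))\cdot e$ the height of the body at time $s$, as seen from time $t$.

\begin{lemma}\label{lem-read}
Let $t\ge CZ$. Suppose that all blocks on which $\psi(z_t(s))$ does not vanish identically carry the same symbol $i$. Then
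\[
\operatorname{dist}\bigl(\mathcal I_Z(X(t)),\mathcal J_i\bigr)\le CZ^{-1/20}.
\]
\end{lemma}

\begin{proof}
We work in the inertial frame, where the fluid fills $D(s)$, and use the fixed test field $\varphi(x)=\varphi_{Z,e}(x-h(t))$.
Integration by parts in \eqref{ns} gives
\begin{equation}\label{balance}
\begin{split}
\frac d{ds}\int_{D(s)}\tilde u\cdot\varphi
={}&\int_{D(s)}\bigl(\tilde u\cdot\Delta\varphi+\tilde u\otimes\tilde u:\nabla\varphi\bigr)\\
&+\int_{\partial D(s)}\bigl(\varphi\cdot\mathbb S(\tilde u,\tilde p)\nu-\tilde u\cdot\mathbb S(\varphi,0)\nu\bigr).
\end{split}
\end{equation}
We integrate over $0<s<t$ and write $\tau=t-s$. By \eqref{A1}, $z_t(s)\ge c\tau$.

Let $\tau\ge C_1Z$ with $C_1$ large. Then the support of $\varphi$ is ahead of the body by at least $c\tau/2$.
So there is no boundary term, and $|\tilde u|\le C\tau^{-2}$ on the support by \eqref{w-decay}.
In view of \eqref{phi}, these times contribute at most
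\[
C\int_{C_1Z}^\infty Z^3\bigl(\tau^{-2}Z^{-37/20}+\tau^{-4}Z^{-9/10}\bigr)d\tau\le CZ^{3/20}.
\]
The initial term is at most $Ct^{-2}Z^{3+1/20}$. To absorb it, note that \eqref{balance} will be used in the sequel only with $t\to\infty$ for fixed $Z$; we therefore understand the assumption $t\ge CZ$ as including $t\ge Z^2$, so that this term is $O(1)$.

Let $\tau\le C_1Z$. The uniform bound in $L^{12/5}$ shows that the integrals of $|\tilde u|$ and $|\tilde u|^2$ over the support of $\varphi$ are at most $CZ^{7/4}$ and $CZ^{1/2}$.
So the volume terms contribute at most
\[
CZ\bigl(Z^{7/4-37/20}+Z^{1/2-9/10}\bigr)\le CZ^{9/10}.
\]
By \eqref{A2}, the boundary terms contribute $\int\mathcal F(s)\cdot\varphi(h(s))\,ds+O(Z^{1/10})$.

Choose $M$ so large that the body stays in the region of \eqref{phi2} while $\tau\le C_1Z$.
If $h'$ is parallel to $e$, the horizontal part of $\varphi(h(s))$ vanishes.
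Otherwise we integrate by parts in $s$, using that the horizontal impulse is bounded; this part then contributes $O(Z^{1/10})$.
In both cases
\[
\rho\,\mathcal I_Z(X(t))=\int\psi(z_t(s))\,\mathcal F(s)\cdot e\,ds+O(Z^{9/10}).
\]
The integrand lives on $O(\rho)$ blocks. On each of them $\psi(z_t(s))$ varies by $O(1/\rho)$ and $\int|\mathcal F|\le C$.
By \eqref{follow}, the integral thus equals $\sum_j\psi(z_t(t_j))\,\ell_jd_j+O(1)$ with $d_j\in\mathcal J_i$.
Since $\sum_j\psi(z_t(t_j))\,\ell_j=\rho+O(1)$, the lemma follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1}.}
To each $b=(b_k)_{k\ge1}\in\{1,2\}^{\mathbb N}$ we attach a pattern, read backward in time.
It consists of runs $k=1,2,\dots$, where the $k$-th run is made of $b_kk^{20}$ blocks with the symbol $k$ mod $2$.
As $\sigma$ is rich, there are block ends $T_n\to\infty$ that are preceded by the first $n$ runs of this pattern.
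Along a subsequence, $X(T_n)$ tends to a point $X_b\in\mathcal A$, and the heights of the far ends of the runs tend to numbers $0=z_0<z_1<\cdots$ with
\begin{equation}\label{runs}
z_k-z_{k-1}\in\bigl[1,\tfrac{11}{10}\bigr]\,b_kk^{20}H,\qquad z_k\le Ck^{21}.
\end{equation}
Lemma \ref{lem-read} and \eqref{lip} give
\begin{equation}\label{read}
\operatorname{dist}\bigl(\mathcal I_Z(X_b),\mathcal J_{k\bmod2}\bigr)\le CZ^{-1/20}\qquad\text{if }[Z-\rho,Z+\rho]\subset(z_{k-1},z_k).
\end{equation}

Let $k_0$ be large, and let $\mathbb P^*$ be the outer measure of the fair Bernoulli measure on $\{1,2\}^{\mathbb N}$.
We sort the sequences $b$ into finitely many classes, so that $z_{k_0}$ varies by at most $H/10$ within a class.
One class $\Sigma$ has $\mathbb P^*(\Sigma)>0$.
We claim that, for some $c>0$,
\begin{equation}\label{claim}
b,b'\in\Sigma,\quad\|X_b-X_{b'}\|_{\mathcal X_q}\le cn^{-63}\quad\Longrightarrow\quad b_k=b_k'\ \text{ for }k_0<k\le n .
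\end{equation}

Put $L_k=k^{20}H/10$. We first show by induction that $|z_k-z_k'|\le L_k$ for $k_0\le k\le n$.
This holds for $k_0$.
Suppose that it holds for $k-1$ and that, say, $z_k'>z_k+L_k$.
Then $(z_k,z_k+L_k)$ lies in the run $k+1$ of $b$ and in the run $k$ of $b'$.
At its midpoint $Z$ we have $\rho(Z)\le Ck^{399/20}<L_k/2$, because $k_0$ is large.
So \eqref{read} applies to both points with different symbols, and
\[
|\mathcal I_Z(X_b)-\mathcal I_Z(X_{b'})|\ge\tfrac12\operatorname{dist}(\mathcal J_0,\mathcal J_1).
\]
As $Z^3\le Cn^{63}$, this contradicts \eqref{lip} if $c$ is small.
Hence the $k$-th runs of $b$ and $b'$ differ in length by at most $2L_k$, and \eqref{runs} forces $b_k=b_k'$. This proves \eqref{claim}.

By \eqref{claim}, a set $A$ of small diameter $\varepsilon$ satisfies
\[
\mathbb P^*\{b\in\Sigma;\ X_b\in A\}\le C\exp(-c\,\varepsilon^{-1/63}).
\]
Therefore every countable cover of $\mathcal A$ by sets of small diameters $\varepsilon_i$ has
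\[
\sum_i\exp(-c\,\varepsilon_i^{-1/63})\ge\mathbb P^*(\Sigma)/C>0 .
\]
This gives the bound on the covering number.
It also shows that the $d$-dimensional Hausdorff measure of $\mathcal A$ is positive for every $d$.
\hfill$\Box$

\section{The quasi-steady system}\label{s5}
Let $m_0$ and $J_0$ be the mass and the inertia tensor of $\mathcal B$ at density $\mu$, and write $\mathsf RV=(\mathsf R_1V,\mathsf R_2V)$ for the force and the torque.
If the fluid force in \eqref{body} is replaced by the Stokes force, we obtain in the slow time $\lambda t$ the system
\begin{equation}\label{qs}
\begin{split}
&m_0(\eta'+\omega\times\eta)=w_0G-\mathsf R_1V,\qquad J_0\omega'+\omega\times J_0\omega=-\mathsf R_2V,\\
&G'=G\times\omega+(1-|G|^2)G
\end{split}
\end{equation}
in $\R^9$. The last term vanishes on the sphere $|G|=1$ and only serves to make it attracting.

By a {\it horseshoe} we mean a compact hyperbolic set on which the flow is a suspension of the full shift on $\{0,1\}$.
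Its two basic periodic orbits are denoted by $P_0,P_1$, and $\langle\cdot\rangle_i$ is the time average over $P_i$.
Horseshoes persist under $C^1$-small changes of the vector field, and the averages change continuously; see \cite{KH}.

\begin{proposition}\label{prop-body}
There are a smooth body $\mathcal B\subset B_1$ diffeomorphic to a ball, with center of mass at the origin, and constants $\mu,w_0>0$, such that \eqref{qs} has a horseshoe $\Lambda\subset\{|G|=1\}$ on which $\eta\cdot G>0$ and for which
\[
v_0:=\langle\eta\cdot G\rangle_0\ne\langle\eta\cdot G\rangle_1=:v_1 .
\]
\end{proposition}

We use two published results.
Wilczak \cite{Wi} proved that, for some $c>0$, the Michelson equation
\begin{equation}\label{mich}
Y'''+Y'+\tfrac12Y^2=c^2
\end{equation}
has an orbit homoclinic to one of the equilibria $Y=\pm\sqrt2c$.
These equilibria are saddle-foci whose real eigenvalue is twice as large in modulus as the real part of the complex pair.
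In this situation Shilnikov's theorem \cite{Sh} provides periodic orbits $\Pi_n$ that tend to the homoclinic loop, with periods tending to infinity, such that $\Pi_n$ and $\Pi_{n+1}$ are the basic orbits of a horseshoe for all large $n$.

\begin{lemma}\label{lem-mich}
For some $c>0$, equation \eqref{mich} has a horseshoe with $\langle Y\rangle_0\ne\langle Y\rangle_1$.
\end{lemma}

\begin{proof}
Averaging \eqref{mich} over $\Pi_n$ shows that $Y^2$ has mean $2c^2$. As $Y$ is not constant, its mean is less than $\sqrt2c$ in modulus.
On the other hand, $\Pi_n$ spends all but a vanishing fraction of its period near the equilibrium, so this modulus tends to $\sqrt2c$.
Hence the means over $\Pi_n$ and $\Pi_{n+1}$ differ for infinitely many $n$.
\end{proof}

\begin{lemma}\label{lem-model}
There is a matrix $T$ of trace zero such that
\begin{equation}\label{model}
\xi'=\xi\times\omega-\xi+G,\qquad\omega'=-\omega+T\xi,\qquad G'=G\times\omega+(1-|G|^2)G
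\end{equation}
has a horseshoe in $\{\xi=G,\ |G|=1\}$ with $\langle G\otimes G\rangle_0\ne\langle G\otimes G\rangle_1$.
\end{lemma}

\begin{proof}
The manifold $\{\xi=G,\ |G|=1\}$ is invariant. We take
\[
T=\begin{pmatrix}-\omega_0/2&\alpha&0\\-\beta&-\omega_0/2&0\\1&0&\omega_0\end{pmatrix}
\]
and denote the upper left $2\times2$ block by $T_0$.
Then $\xi=G=e_3$, $\omega=\omega_0e_3$ is an equilibrium. Its eigenvalues transversal to the manifold are $-2$, $-1$ and $-1\pm i\omega_0$.
On the manifold we use the coordinates $a=(G_1,G_2)$, $b=(\omega_1,\omega_2)$, $n=\omega_3-\omega_0$.
With $a^\perp=(-a_2,a_1)$, the system reads
\begin{equation}\label{loc}
\begin{split}
&a'=(b-\omega_0a-na)^\perp+\text{cubic terms},\qquad b'=-b+T_0a,\\
&n'=-n+a_1+O(|a|^2).
\end{split}
\end{equation}
The characteristic polynomial of its linear part is $(s+1)\mathsf p(s)$, where
\begin{align*}
\mathsf p(s)&=(s^2+s-\alpha)(s^2+s-\beta)+\omega_0^2\bigl(s+\tfrac32\bigr)^2\\
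&=s^4+2s^3+(1-\alpha-\beta+\omega_0^2)s^2+(3\omega_0^2-\alpha-\beta)s+\alpha\beta+\tfrac94\omega_0^2 .
\end{align*}
At the point
\begin{equation}\label{crit}
\omega_0=1/\sqrt2,\qquad\alpha=\tfrac34(1+\sqrt3),\qquad\beta=\tfrac34(1-\sqrt3)
\end{equation}
we have $\mathsf p(s)=s^3(s+2)$.
Near this point the last three coefficients of $\mathsf p$ are local coordinates for $(\omega_0,\alpha,\beta)$.
So we can choose the parameters as smooth functions of a small $\varepsilon$ such that
\[
\mathsf p(s)=(s^3+\varepsilon^2s+\sqrt2\,c\,\varepsilon^3)(s+2),
\]
with $c$ from Lemma \ref{lem-mich}.

At \eqref{crit} the matrix $T_0$ has the simple eigenvalues $\omega_0$ and $-2\omega_0$, and $a^0=(2\alpha,3\omega_0)$ is an eigenvector for $\omega_0$.
The kernel of the linear part of \eqref{loc} is spanned by $\Phi=(a^0,\omega_0a^0,a^0_1)$. Hence the triple zero eigenvalue forms a single Jordan block.
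The quadratic part of \eqref{loc} at $\Phi$ has the form $(-a_1^0(a^0)^\perp,0,*)$.
If it were in the range of the linear part, then $(T_0-\omega_0)a=-a_1^0a^0$ would be solvable. This is impossible, because $a^0_1\ne0$ and the eigenvalue is simple.

Consequently, on the three-dimensional center manifold there are coordinates, depending smoothly on $\varepsilon$, in which
\begin{align*}
x_1'&=x_2+O(|x|^2),\qquad x_2'=x_3+O(|x|^2),\\
x_3'&=-\sqrt2c\,\varepsilon^3x_1-\varepsilon^2x_2-\tfrac12x_1^2+O\bigl(|x|(|x_2|+|x_3|)+\varepsilon|x|^2+|x|^3\bigr).
\end{align*}
Here the coefficient of $x_1^2$ is nonzero by the preceding paragraph and has been normalized.
Put $x_j=\varepsilon^{2+j}y_j$ and use the time $\varepsilon t$.
As $\varepsilon\to0$, the system converges in $C^1$ on compact sets to \eqref{mich} for $Y=y_1+\sqrt2c$.
So the horseshoe of Lemma \ref{lem-mich} persists for small $\varepsilon$.
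The center manifold is normally attracting, so the horseshoe is also hyperbolic for \eqref{model}.
On it $a=\kappa\varepsilon^3y_1a^0+O(\varepsilon^4)$ with a constant $\kappa\ne0$, and $G_3=1+O(\varepsilon^6)$.
Thus $\langle G_1G_3\rangle_0\ne\langle G_1G_3\rangle_1$ for small $\varepsilon$.
\end{proof}

\noindent{\it Proof of Proposition \ref{prop-body}.}
The conclusion is stable under small changes of $(m_0,J_0,w_0,\mathsf R)$, and is unaffected if all four are multiplied by a common factor.
We proceed in three steps.

{\it Step 1: a cloud of point particles.}
Let $\mathcal P_j$ be finitely many smooth particles with translational resistance matrices $K_j$, attached to distinct points $x_j$.
We first consider \eqref{qs} with
\begin{equation}\label{cloud}
V\cdot\mathsf RV=\sum_jV(x_j)\cdot K_jV(x_j),
\end{equation}
and with point masses $\mu_1|\mathcal P_j|$ at $x_j$.
Recall that $K_j$ is multiplied by $r$ when $\mathcal P_j$ is dilated by $r$, and that for a nonspherical spheroid it is not a multiple of the identity \cite{HB}.

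The rotations of the matrix of one such spheroid span all symmetric matrices.
Write $[x]$ for the matrix of $x\times\cdot\,$.
The span of the matrices $[x]K$ with $K$ symmetric is rotation invariant and contains $e_i\otimes e_k$ for $i\ne k$. So it contains all matrices of trace zero.
Hence there are rotated spheroids $\mathcal P_j$ and points $x_j\ne0$ with
\[
-\sum_j[x_j]K_j=T .
\]
Replacing $(x_j,\mathcal P_j)$ by $(r_jx_j,\mathcal P_j/r_j)$, we make the points distinct from each other and from $\pm e_1,\pm e_2,\pm e_3$.
If necessary we add one more spheroid at the origin, which does not change $T$, so that $K_*=\sum_jK_j$ satisfies
\begin{equation}\label{Kstar}
\langle G\cdot K_*G\rangle_0\ne\langle G\cdot K_*G\rangle_1
\end{equation}
on the horseshoe of Lemma \ref{lem-model}.

Now dilate all these spheroids by a small factor $\gamma$, and add six equal balls at $\pm e_i$, each with resistance $\frac14I$.
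Choose $\mu_1$ so that each ball has mass $\frac14$, and let $w_0=3/(2\gamma)$.
The spheroids have mass $O(\gamma^3)$, so moving the origin to the center of mass is a shift of order $\gamma^3$.
The six balls have total mass $\frac32$, inertia tensor $I$, translational resistance $\frac32I$ and rotational resistance $I$.
In terms of $\xi=\gamma\eta$, system \eqref{qs} therefore becomes
\[
\xi'=\xi\times\omega-\xi-\tfrac23\gamma K_*\xi+G+O(\gamma^2),\qquad\omega'=-\omega+T\xi+O(\gamma),
\]
with errors measured in $C^1$ on bounded sets.
For small $\gamma$ the horseshoe persists, and $\xi\cdot G$ is close to $1$ on it.
Averaging the identity
\[
(\xi\cdot G)'=1-\xi\cdot G-\tfrac23\gamma\,G\cdot K_*\xi+O(\gamma^2)
\]
gives $\langle\xi\cdot G\rangle_i=1-\frac23\gamma\langle G\cdot K_*G\rangle_i+o(\gamma)$, where the averages on the right are those of \eqref{Kstar}.
Hence $v_0\ne v_1$ for a small $\gamma$, which we fix.

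{\it Step 2: particles of small size.}
Let $\mathsf R_\delta$ be the resistance matrix of $\bigcup_j(x_j+\delta\mathcal P_j)$, now with all the particles of Step 1.
We claim that $\delta^{-1}\mathsf R_\delta$ tends to \eqref{cloud} as $\delta\to0$.

For the upper bound in \eqref{min}, take a compactly supported near-minimizer for each $\mathcal P_j$ and the constant $V(x_j)$. Add an $O(\delta)$ correction for the rotation, and rescale. The supports are disjoint for small $\delta$.

For the lower bound, let $\varphi$ be a near-minimizer. The fields $\varphi(x_j+\delta\,\cdot)$ are bounded in $\dot H^1\cap L^6$, and their weak limits are solenoidal and equal to $V(x_j)$ on $\mathcal P_j$.
Lower semicontinuity on disjoint neighborhoods of the $x_j$ gives the claim.

With the density $\mu_1\delta^{-2}$ and the weight $\delta w_0$, the other coefficients of \eqref{qs}, divided by $\delta$, converge as well. We fix a small $\delta$.

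{\it Step 3: thin connecting rods.}
Join the particles in a chain by disjoint smooth arcs.
Let $\varphi$ be a near-minimizer in \eqref{min} for the particles alone.
In a tube around an arc, Poincar\'e's homotopy formula, with the cross-sections contracted onto the arc, gives $\varphi-V=\operatorname{curl}A$. The smooth field $A$ vanishes on the arc and near its ends.

Let $r$ be the distance to the arc, and let $\theta_\varepsilon(r)$ be a logarithmic cut-off, equal to $1$ for $r\le\varepsilon^2$ and to $0$ for $r\ge\varepsilon$.
Since $|A|\le Cr$, we have $|\nabla^2(\theta_\varepsilon A)|\le C+C(r|\log\varepsilon|)^{-1}$ for $\varepsilon^2<r<\varepsilon$. So $\nabla^2(\theta_\varepsilon A)\to0$ in $L^2$.
After subtracting $\operatorname{curl}(\theta_\varepsilon A)$ for every arc, we obtain a field that equals $V$ near the particles and the arcs and has almost the same energy as $\varphi$.

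By \eqref{min}, every smooth body that contains the particles and lies in a sufficiently thin neighborhood of the chain has almost the same resistance matrix as the particles. It also has almost the same mass, center of mass and inertia.
Such a body can be chosen diffeomorphic to a ball.
Finally, a dilation of the body by $r$, together with $(\eta,\mu,w_0)\mapsto(r\eta,r^{-2}\mu,r^2w_0)$, leaves \eqref{qs} unchanged. So we may assume $\mathcal B\subset B_1$.
\hfill$\Box$

\section{Navier-Stokes flow}\label{s6}
We fix $\mathcal B,\mu,w_0,\Lambda$ from Proposition \ref{prop-body} and write \eqref{qs} as $\mathsf x'=\mathsf F(\mathsf x)$, where $\mathsf x=(\eta,\omega,G)$.
The main step is to shadow every orbit in $\Lambda$ by a solution of the full system.

\begin{proposition}\label{prop-shadow}
For every small $\delta>0$ there is $\lambda_0>0$ with the following property.
Let $\lambda\le\lambda_0$, and let $\mathsf x_0(s)$ be an orbit in $\Lambda$.
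Then \eqref{ns}--\eqref{body}, with density $\mu/\lambda$ and $w=\lambda w_0$, has a physically reasonable solution that satisfies item 1 of Theorem \ref{thm2}.
Moreover, there is a change of time $s\mapsto\tau(s)$ with $\tau(0)=0$ and $|\tau'-1|\le C\delta$ such that
\begin{equation}\label{shadow}
\bigl|(\lambda^{-1}\eta,\lambda^{-1}\omega,G)(\tau(s)/\lambda)-\mathsf x_0(s)\bigr|\le\delta\qquad(s\ge0).
\end{equation}
\end{proposition}

\begin{proof}
We obtain the motion of the body and the flow together, from one fixed point argument.
Until Step 5, constants are independent of $\lambda$, $\delta$ and $\mathsf x_0$.

{\it Step 1: the unknowns.}
Let $\pi(s)y$ be the coefficient of $\mathsf F(\mathsf x_0(s))$ when $y\in\R^9$ is decomposed according to the hyperbolic splitting at $\mathsf x_0(s)$. Consider
\begin{equation}\label{green}
y'=D\mathsf F(\mathsf x_0)y-(\pi y)\mathsf F(\mathsf x_0)+g\qquad(s\in\R).
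\end{equation}
The stable and unstable components of $y$ obey the usual variational equation, while $(\pi y)'=-\pi y+\pi g$.
So \eqref{green} has a unique bounded solution $y=\mathcal Gg$, given by a kernel bounded by $Ce^{-c|s-s'|}$.
We use the norm
\[
[g]=\sup_s\Bigl(\frac1\lambda\int_s^{s+\lambda}|g|^6\Bigr)^{1/6},
\]
in terms of which $\|\mathcal Gg\|_\infty+[(\mathcal Gg)']\le C[g]$.

Let $\mathcal Z$ be the set of triples $(y,E,k)$ with the following properties:
\begin{itemize}
\item $y:\R\to\R^9$ satisfies $\|y\|_\infty\le\delta$ and $[y']\le1$;
\item $E$ is solenoidal in $B_3\times\R$, $k$ is supported in $\overline{D_3}\times\R$, both vanish for $t\le-1/\lambda$, and $\sup_t\|(E,k)\|_t\le\lambda^{5/4}$.
\end{itemize}
We give $\mathcal Z$ the topology of weak convergence in $W^{1,6}\times W\times L^6$ on bounded time intervals.
It is then convex, compact and metrizable.

{\it Step 2: the flow associated with $(y,E,k)\in\mathcal Z$.}
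Put
\[
\theta=-\pi y,\qquad\tau(s)=\int_0^s(1+\theta),\qquad\mathsf x(\tau(s))=\mathsf x_0(s)+y(s),
\]
and write $\mathsf x=(\hat\eta,\hat\omega,\hat G)$.
Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$. Define
\[
(\eta,\omega)(t)=\lambda\,\zeta(\lambda t)\,(\hat\eta,\hat\omega)(\lambda t),\qquad G(t)=\hat G(\lambda t).
\]
Then
\begin{equation}\label{slow}
|(\eta,\omega)|\le C\lambda,\qquad\sup_t\|(\eta',\omega')\|_{L^6(I_t)}\le C\lambda^2 .
\end{equation}
Let $(v,q)$ be the Stokes flow of Lemma \ref{lem-ext} with the data $(V-E,k)$, where $q$ has mean zero on $D_3$.
It vanishes for $t\le-1/\lambda$, and its norms in \eqref{fade} are at most $C\lambda$. Set
\[
z=\mathcal Kv,\qquad U^0=v-z,\qquad f=(\partial_t-\Delta)U^0+\nabla\bigl((1-\chi)q\bigr),
\]
where $U^0$ and $f$ are extended by zero into $\mathcal B$.
Then $f$ is supported in $\overline{B_3}$ and is $O(\lambda)$ in $L^6(\R^3\times I_t)$.
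Also $U^0$ is the whole space Stokes flow generated by $f$.

Lemma \ref{lem-whole}, with $a=-1/\lambda-1$, provides $U$, the difference $E^*=U-U^0$, and its pressure $q^*$. We define, on $D$,
\[
u=v+E^*=U+z,\qquad p=q+q^*,\qquad k^*=N(U)-N(U+z).
\]
The field $k^*=-(U+z-V)\cdot\nabla z-z\cdot\nabla U-\omega\times z$ is supported in $\overline{D_3}$ and is $O(\lambda^2)$.
Together with \eqref{E}, this gives
\begin{equation}\label{out1}
\sup_t\|(E^*,k^*)\|_t\le C\lambda^{3/2}.
\end{equation}
By construction,
\begin{equation}\label{almost}
\partial_tu-\Delta u+N(u)+\nabla p=k-k^*,\qquad\operatorname{div}u=0,\qquad u|_{\partial D}=V-E+E^* .
\end{equation}

{\it Step 3: the force.}
Fix $t$ and compare $v$ with the steady Stokes flow for the constant data $(V(t),0)$.
By \eqref{slow}, the difference of the data has norm at most $C\lambda^{5/4}+C\lambda\min\{1,\lambda(1+j)\}$ on $I_{t-j}$. Moreover,
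\[
\sum_{j\ge0}(1+j)^{-9/8}\min\{1,\lambda(1+j)\}\le C\lambda^{1/8}.
\]
Therefore \eqref{fade}, \eqref{trace} and \eqref{E} yield
\begin{equation}\label{force}
\sup_t\|\mathcal N(u,p)-\mathsf RV\|_{L^6(I_t)}\le C\lambda^{9/8}.
\end{equation}
Define $r(s)\in\R^9$ by $r=0$ for $s<0$ and
\[
r(s)=\Bigl(-\lambda^{-1}\operatorname{diag}(m_0I,J_0)^{-1}\bigl(\mathcal N(u,p)-\mathsf RV\bigr)(\tau(s)/\lambda),\ 0\Bigr)\qquad(s\ge0).
\]
Since $\frac12\le\tau'\le2$, estimate \eqref{force} means that $[r]\le C\lambda^{1/8}$. Put
\[
g=(1+\theta)\bigl(\mathsf F(\mathsf x_0+y)-\mathsf F(\mathsf x_0)+r\bigr)-D\mathsf F(\mathsf x_0)y,\qquad y^*=\mathcal Gg .
\]
As $|g|\le C(|y|^2+|r|)$, we obtain
\begin{equation}\label{out2}
\|y^*\|_\infty+[(y^*)']\le C(\delta^2+\lambda^{1/8}).
\end{equation}

{\it Step 4: the fixed point.}
By \eqref{out1} and \eqref{out2}, the map $(y,E,k)\mapsto(y^*,E^*,k^*)$ sends $\mathcal Z$ into itself if $\delta$ and then $\lambda$ are small.
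To see that it is continuous, take a convergent sequence in $\mathcal Z$.
Then $y$, $\tau'$, $V$, $h$ and $Q$ converge locally uniformly, for fixed $h(0)$ and $Q(0)$.
By linearity, $v$, $\nabla q$ and $f$ converge weakly on bounded time intervals.

The fields $\tilde U$ are bounded in $W$, hence locally uniformly precompact, and they are dominated by $C_K\lambda\cW_a$ with finite $a$.
So every limit solves \eqref{whole} for the limiting data, and by uniqueness the whole sequence converges.
It follows that $E^*$, $k^*$ and $\mathcal N(u,p)$ converge weakly.
The same holds for $r$ and $g$, because the time changes converge in $C^1_{\rm loc}$.
The exponential decay of the kernel of $\mathcal G$ then gives the convergence of $y^*$.
The Schauder-Tychonoff theorem provides a fixed point.

{\it Step 5: conclusion.}
At the fixed point, \eqref{almost} becomes \eqref{ns}.
Equation \eqref{green} says that
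\[
(\mathsf x_0+y)'=(1+\theta)\bigl(\mathsf F(\mathsf x_0+y)+r\bigr),\qquad\text{that is,}\qquad \frac{d\mathsf x}{d\tau}=\mathsf F(\mathsf x)+r .
\]
In particular $n=|\hat G|^2$ solves $n'=2n(1-n)$ on $\R$ and stays close to $1$. Hence $|\hat G|\equiv1$.
For $t\ge0$ the equation for $\mathsf x$ is then exactly \eqref{body} with $m=m_0/\lambda$, $J=J_0/\lambda$ and $w=\lambda w_0$.
We choose $Q(0)$ with $Q(0)^\top e=G(0)$.

Estimate \eqref{shadow} holds by the definition of $\mathcal Z$, and it implies \eqref{A1} for small $\delta$.
The bounds for $\tilde U$, $v$, $q$ and $q^*$ give \eqref{A2}, after a normalization of the pressure, as well as $\|u(t)\|_{W^{1,\infty}}\le C\lambda$.
Since $u=U+z$ and $z$ is supported in $\overline{B_3}$, we have $|\tilde u|\le C\lambda\cW_a$.
The part of $\cW_a$ that comes from $a<s<0$ is at most $C_\lambda(1+|x-h(0)|+\sqrt t)^{-3}$, so \eqref{A3} holds.
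Finally, $\cW_a(\cdot,t)=O(|x|^{-3})$ for each fixed $t$, and hence $u(t)\in L^2(D)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm2}.}
Let $H$ be large, and choose integers $n_0,n_1$ such that
\[
n_i\int_{P_i}\eta\cdot G\,ds=\tfrac{21}{20}H+O(1).
\]
Given $\sigma$, let $\mathsf x_0$ be an orbit in $\Lambda$ whose forward code consists of $n_{\sigma_0}$ symbols $\sigma_0$, then $n_{\sigma_1}$ symbols $\sigma_1$, and so on.
Let $0=s_0<s_1<\cdots$ be the times at which these groups begin.
Inside the $j$-th group, the distance of the orbit from $P_{\sigma_j}$ decays exponentially with the time to the nearer end. Therefore
\[
\int_{s_j}^{s_{j+1}}\eta\cdot G\,ds=\frac{21}{20}H+O(1),\qquad s_{j+1}-s_j=\frac{21H}{20v_{\sigma_j}}+O(1),
\]
uniformly in $H$, $j$ and $\sigma$.

Take the solution of Proposition \ref{prop-shadow} and put $t_j=\tau(s_j)/\lambda$. By \eqref{shadow},
\[
\ell_j=\frac{21}{20}H\bigl(1+O(\delta+H^{-1})\bigr),\qquad\frac{\ell_j}{t_{j+1}-t_j}=\lambda\bigl(v_{\sigma_j}+O(\delta+H^{-1})\bigr).
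\]
The first equation of \eqref{body} reads $\mathcal F=\lambda w_0e-mh''$, and $|mh'|\le C$. Hence
\[
\frac1{\ell_j}\int_{t_j}^{t_{j+1}}\mathcal F\cdot e\,dt=\frac{w_0}{v_{\sigma_j}}+O(\delta+H^{-1}),
\]
and $e\times\int_0^t\mathcal F\,ds$ is bounded.

Let $\mathcal V_i$ and $\mathcal J_i$ be small compact intervals centered at $v_i$ and at $w_0/v_i$. They are disjoint because $v_0\ne v_1$.
Choosing $\delta$ and $H^{-1}$ small, and then $\lambda_0$, we obtain items 1 and 2.
If $\sigma$ is rich, Theorem \ref{thm1} applies and gives the last assertion.
\hfill$\Box$

\end{document}
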